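\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Elam}{E^{\mathrm{lam}}}
\newcommand{\Eper}{E^{\mathrm{per}}}
\newcommand{\Etr}{E^{\mathrm{tr}}}
\newcommand{\rc}{\mathrm{rc}}
\newcommand{\qc}{\mathrm{qc}}
\DeclareMathOperator{\cof}{cof}

\title{Optimal laminates in the plane attain the translation bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the question of when a hierarchical laminate minimises the energy
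of a planar composite of any number of linear phases in prescribed
proportions. We show that this happens only if the laminate attains the
translation bound, even when the competitors are restricted to other
laminates. A laminate that is optimal among laminates is therefore optimal
among all microstructures. On the other hand, wherever the translation bound
is not sharp, no laminate of finite or countable rank is optimal. In
particular, finite-rank laminates are not optimal for multiphase conductors
of finite conductivities beyond the Hashin--Shtrikman range. The proof shows
that an optimal lamination tree of any semiconcave integrand on $2\times2$
matrices is tangent to a single null Lagrangian. We also treat polygonal
assemblages of laminates, and div--curl pairs in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the optimality of laminates in planar composites with
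three or more phases. Let $W_1,\dots,W_N$ be convex quadratic polynomials on
$\R^{2\times2}$, each bounded below. Fix a matrix $F$ and volume fractions
$\theta=(\theta_1,\dots,\theta_N)$. The least energy of a periodic composite
is
\begin{equation}\label{eq:per}
\Eper(\theta)=\inf\sum_{i=1}^N\int_{\Omega_i}W_i(F+\nabla\varphi)\,dx,
\end{equation}
where the infimum runs over measurable partitions of the unit torus $\T^2$
with $|\Omega_i|=\theta_i$ and over $\varphi\in W^{1,\infty}(\T^2,\R^2)$.
This setting includes planar linear elasticity under one load, with or
without transformation strains. It also includes planar conductivity under
any number of loads, since a sum of conduction energies is a sum of two.
The phases may be anisotropic and need not be ordered.

There are two classical ways to estimate \eqref{eq:per}, see \cite{Mbook}.
From above, one restricts to laminates of finite rank; we call the resulting
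infimum $\Elam(\theta)$. From below, one uses the fact that the determinant
is a null Lagrangian. This gives the translation bound
\begin{equation}\label{eq:tr}
\Etr(\theta)=\sup_\lambda\Big(\lambda\det F+
\inf\Big\{\sum_i\theta_i(W_i-\lambda\det)(F_i):
\sum_i\theta_iF_i=F\Big\}\Big),
\end{equation}
where $\lambda$ ranges over the numbers for which every $W_i-\lambda\det$ is
convex. Thus
\begin{equation}\label{eq:chain}
\Etr(\theta)\le\Eper(\theta)\le\Elam(\theta).
\end{equation}

For two phases, laminates of low rank attain the translation bound in the
standard problems of conductivity and elasticity
\cite{Av,Ko,AK,Gr,CB}. With more phases the picture changes. For isotropic
conductors, \eqref{eq:tr} is the bound of Hashin and Shtrikman \cite{HS}.
It is attained when there is enough of the poorest conductor
\cite{M81,GS,ACN}, and Nesi \cite{Ne} showed that it is not sharp when there
is very little. The question is then whether laminates of finite rank remain
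optimal beyond the range of the translation bound. They do for three phases
of which one is an ideal conductor, according to Cherkaev and Zhang
\cite{Ch,CZ}, and they were proposed as optimal for finite conductivities as
well in \cite{Ch}.

A second question is whether the best laminate is the best microstructure.
Milton \cite{Mopen} asked this for planar two-phase composites with several
potentials. Cao and then Bogdan answered it in the negative (see
\cite{Bo1,Bo2}), and Bogdan's example of different minimal energies uses
four potentials. For two potentials and arbitrarily many phases, as in
\eqref{eq:per}, the question is a form of Morrey's problem on $2\times2$
matrices, which remains open.

Our main result settles the first question for all phases of finite moduli.
It settles the second whenever a best laminate exists. Hierarchical
laminates, which may have countably many layers of lamination, are defined
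in Section~\ref{sec:setting}.

\begin{theorem}\label{thm:main}
Let $\theta_i>0$ for all $i$. Suppose that a hierarchical laminate, of
finite or infinite rank, with mean $F$ and fractions $\theta$ has energy
$\Elam(\theta)$. Then
\[
\Etr(\theta)=\Eper(\theta)=\Elam(\theta).
\]
\end{theorem}

By \eqref{eq:chain}, a laminate that attains the translation bound is
optimal. The theorem says that there are no other optimal laminates. We call
the phases \emph{non-degenerate} if $W_i\ge\Pi-C$ for all $i$, where $C$ is
a constant and $\Pi$ is a non-negative quadratic form that is positive on
matrices of rank one. This holds for positive definite conductivity or
elasticity tensors.

\begin{corollary}\label{cor:rank}
Let $\theta_i>0$ for all $i$, and suppose that
$\Etr(\theta)<\Elam(\theta)$. Then no hierarchical laminate is optimal, even
among laminates. If the phases are non-degenerate, then for every $k$ the
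infimum of the energy over laminates of rank at most $k$ is strictly larger
than $\Elam(\theta)$.
\end{corollary}

For isotropic phases we obtain an explicit range in which no laminate is
optimal.

\begin{theorem}\label{thm:iso}
Let $F=I$, let $\theta_i>0$ for all $i$, and consider either
\begin{enumerate}
\item conductors $W_i(X)=k_i|X|^2$ with $0<k_1<k_i$ for $i\ge2$, and put
$\alpha_i=1/(k_1+k_i)$; or
\item isotropic elastic phases with bulk moduli $\kappa_i>0$ and shear
moduli $0<\mu_1<\mu_i$ for $i\ge2$, and put $\alpha_i=1/(\mu_1+\kappa_i)$.
\end{enumerate}
A hierarchical laminate is optimal among laminates if and only if it attains
the Hashin--Shtrikman bound. With $\bar\alpha=\sum_i\theta_i\alpha_i$, there
is no such laminate if
\begin{equation}\label{eq:iso}
\sum_i\theta_i(\alpha_i-\bar\alpha)^2>4\theta_1\max_i(\alpha_i-\alpha_1)^2 .
\end{equation}
\end{theorem}

\begin{remark}
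Condition \eqref{eq:iso} holds for all small $\theta_1$ when the other
phases are kept in fixed proportions and $\alpha_2,\dots,\alpha_N$ are not
all equal. An example is $k=(1,2,4)$ with $\theta=(0.01,0.495,0.495)$. So
the finite-rank structures of \cite{Ch} cannot be exactly optimal for all
fractions when the conductivities are finite. An ideal conductor is not a
quadratic phase in our sense, and there is no conflict with the results for
that case.
\end{remark}

These statements come from a theorem about general integrands. We say that
$W$ is \emph{semiconcave} if $W-\frac K2|\cdot|^2$ is concave for some
$K>0$.

\begin{theorem}\label{thm:cal}
Let $W\colon\R^{2\times2}\to\R$ be semiconcave and bounded below. Suppose
that the rank-one convex envelope $W^\rc(F)$ is attained by a hierarchical
laminate with at least one non-zero jump. Then there is a null Lagrangian
\[
M(X)=\lambda\det X+B\cdot X+c
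\]
such that $M(F)=W^\rc(F)$ and, at every leaf $X$ of the laminate,
\begin{equation}\label{eq:cal}
W(X)=M(X),\qquad W(X+H)\ge M(X+H)-o(|H|^2)\quad\text{as }H\to0.
\end{equation}
In particular $DW(X)-\lambda\cof X$ has the same value $B$ at all the
leaves.
\end{theorem}

For a single interface, the relation $[DW]=\lambda\cof[X]$ between the jumps
is known. It combines continuity of the traction with the normality
condition of Grabovsky and Truskinovsky \cite{GT}. The new point is that
\emph{all} the layers of an optimal laminate must have the same $\lambda$.
Stationarity of the given tree does not force this, since it provides one
multiplier for each layer. We obtain it from the behaviour of $W^\rc$ at the
points where two layers of the tree meet.

A related link between lamination and quasiconvex quadratic forms is due to
Milton \cite{M94}. It works at one boundary point of a set of effective
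tensors, whereas Theorem~\ref{thm:cal} ties a single form to all the phases.

Section~\ref{sec:other} extends Theorem~\ref{thm:main} to polygonal
assemblages of laminates, such as those of \cite{GS}, and to sums of an
energy and a complementary energy in any dimension.

\subsection{Preliminaries}
We write $X\cdot Y$ and $|X|$ for the Frobenius product and norm. It is
convenient to set
\[
q=\det,\qquad \Lambda=\{q=0\}.
\]
In Sections~\ref{sec:tool} and~\ref{sec:proof} we use only that $q$ is a
non-degenerate quadratic form on a Euclidean space of dimension $d$ which
vanishes on the vectors of an orthonormal basis. Here $d=4$, and the basis
consists of the matrices $e_i\otimes e_j$.

A function is \emph{$\Lambda$-convex} if it is convex on each line with
direction in $\Lambda$. A finite $\Lambda$-convex function is separately
convex, hence locally Lipschitz. A \emph{null Lagrangian} is a function
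$M=\lambda q+B\cdot X+c$; it is affine on each such line.

For $W$ continuous and bounded below, the envelopes $W^\rc$ and $W^\qc$ are
finite and $\Lambda$-convex, and $W^\qc$ is quasiconvex. The number
$W^\rc(F)$ is the infimum of the averages of $W$ over finite-rank laminates
with mean $F$. The number $W^\qc(F)$ is the infimum of
$\int_{\T^2}W(F+\nabla\varphi)$ over Lipschitz periodic $\varphi$. See
\cite[Chapters 5 and 6]{Da}.

\section{The setting and a first reduction}\label{sec:setting}

We describe a laminate by the tree of its mean fields.

\begin{definition}
A \emph{hierarchical laminate} with mean $F$ is a finite or countable rooted
tree in which each node $v$ is either a leaf or has two children $v',v''$.
Each node carries a weight $p_v>0$ and a matrix $X_v$, and the root carries
$1$ and $F$. We require that
\begin{enumerate}
\item $X_{v'}-X_{v''}\in\Lambda$ whenever $v$ is not a leaf;
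\item $\sum p_u|X_u|^2<\infty$, the sum being over the leaves;
\item $p_v=\sum p_u$ and $p_vX_v=\sum p_uX_u$ for each node $v$, the sums
being over the leaves $u$ at or below $v$.
\end{enumerate}
The \emph{rank} is the depth of the tree. The \emph{jump} at $v$ is
$X_{v'}-X_{v''}$, and it may be zero. We write $I_v$ for the segment
$[X_{v'},X_{v''}]$, which contains $X_v$.

If each leaf $u$ is labelled by a phase $i(u)$, the \emph{fractions} of the
laminate are $\theta_i=\sum_{i(u)=i}p_u$ and its \emph{energy} is
$\sum_up_uW_{i(u)}(X_u)$.
\end{definition}

Thus $\Elam(\theta)$ is the infimum of the energy over laminates of finite
rank with mean $F$ and fractions $\theta$. The definition also admits the
usual laminates of infinite rank, such as the one built on Tartar's square.

As in \cite[Section 3.2]{Ca}, we regard a laminate as a martingale with
increments in $\Lambda$. The probability space is the set of leaves. Let
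$X_\infty(u)=X_u$, and let $X_k(u)$ be the matrix at the ancestor of $u$ of
depth $k$, or $X_u$ if the depth of $u$ is less than $k$. Then $(X_k)$ is a
martingale that converges to $X_\infty$ pointwise and in $L^2$.

\begin{lemma}\label{lem:jensen}
Let $U$ be $\Lambda$-convex with $|U(X)|\le C(1+|X|^2)$. Then
$\E\,U(X_\infty)\ge U(F)$, with equality if and only if $U$ is affine on
every segment $I_v$.
\end{lemma}

\begin{proof}
The variables $|X_k|^2$ are uniformly integrable, so
$\E\,U(X_k)\to\E\,U(X_\infty)$. Summing the increments gives
\[
\E\,U(X_\infty)-U(F)=
\sum_{v\text{ not a leaf}}
\big(p_{v'}U(X_{v'})+p_{v''}U(X_{v''})-p_vU(X_v)\big).
\]
Each term is non-negative and vanishes exactly when $U$ is affine on $I_v$.
\end{proof}

In particular $\E\,M(X_\infty)=M(F)$ for every null Lagrangian $M$, and the
same holds in every subtree.

We remove the constraint on the fractions by a standard use of Lagrange
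multipliers, as in \cite{Ko}. For $\gamma\in\R^N$ put
\[
W_\gamma=\min_i\,(W_i+\gamma_i).
\]
This function is bounded below. It is semiconcave because a minimum of
concave functions is concave.

\begin{proposition}\label{prop:mult}
Let $\theta_i>0$ for all $i$. There are $\gamma,\gamma'\in\R^N$ such that
\[
W_\gamma^\rc(F)=\Elam(\theta)+\gamma\cdot\theta,\qquad
W_{\gamma'}^\qc(F)=\Eper(\theta)+\gamma'\cdot\theta .
\]
\end{proposition}

\begin{proof}
The function $\Elam$ is finite on the simplex of fractions. It is convex,
because two laminates with mean $F$ can be joined at a new root with zero
jump. Since $\theta$ is an interior point, there is a $\gamma$ such that
$\theta$ minimises $\Elam(\theta')+\gamma\cdot\theta'$ over the simplex.
Minimising first over the labels of the leaves shows that this minimum is
$W_\gamma^\rc(F)$.

The function $\Eper$ is convex as well. To see this, place finely rescaled
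copies of two competitors in complementary strips, cut off the correctors
near the edges, and restore the fractions on a set of small measure. The
same argument then applies to $\Eper$.
\end{proof}

By Lemma~\ref{lem:jensen} with $U=W_\gamma^\rc$, no laminate of infinite
rank has energy below $\Elam(\theta)$.

\section{The toolkit: flat segments of $\Lambda$-convex functions}
\label{sec:tool}

\subsection{Regularity of the envelopes}
The following fact is known, see Ball, Kirchheim and Kristensen \cite{BKK}.
We include its short proof.

\begin{lemma}\label{lem:reg}
Let $W$ be semiconcave and bounded below, and let $U$ be $W^\rc$ or $W^\qc$.
Then $U$ is of class $C^1$ and $DU$ is globally Lipschitz.
\end{lemma}

\begin{proof}
We have $W(X+H)+W(X-H)\le2W(X)+K|H|^2$. Translating a competitor for $U(X)$
by $\pm H$ gives the same inequality for $U$. Hence every mollification
$U_\varepsilon$ satisfies $D^2U_\varepsilon\le K\,\mathrm{Id}$. It is also
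convex along the vectors of an orthonormal basis, so
$\operatorname{tr}D^2U_\varepsilon\ge0$. All the eigenvalues of
$D^2U_\varepsilon$ therefore lie in $[-(d-1)K,K]$.
\end{proof}

\subsection{The null Lagrangian of a flat segment}
In this subsection $U$ is $\Lambda$-convex and $DU$ is Lipschitz. A
\emph{flat segment} is a closed segment of positive length, with direction
in $\Lambda$, on which $U$ is affine.

\begin{lemma}\label{lem:seg}
For every flat segment $I$ there is a unique null Lagrangian $M_I$ such that
$U=M_I$ and $DU=DM_I$ on $I$.
\end{lemma}

\begin{proof}
Write $I=\{A+t\ell:0\le t\le1\}$ and $P(t)=DU(A+t\ell)$. For any vector $h$
and any $\varepsilon\ne0$, the function
\[
t\mapsto|\varepsilon|^{-1}\big(U(A+\varepsilon h+t\ell)-U(A+t\ell)\big)
\]
is convex on $[0,1]$. Letting $\varepsilon\to0$ from either side, we find
that both $P(t)\cdot h$ and $-P(t)\cdot h$ are convex. So
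$P(t)=P(0)+tP'$ for a constant $P'$.

Now let $Dq(\ell)\cdot h=0$. Since $Dq(\ell)\ne0$, there is a smooth curve
$\ell(\varepsilon)$ in $\Lambda$ with $\ell(0)=\ell$ and $\ell'(0)=h$. The
same argument, applied to $U(A+t\ell(\varepsilon))$, shows that
$tP(t)\cdot h$ is affine in $t$. Hence $P'\cdot h=0$ for all such $h$, and
$P'=\lambda Dq(\ell)$ for some $\lambda\in\R$. The null Lagrangian
\[
M_I(X)=U(A)+P(0)\cdot(X-A)+\lambda q(X-A)
\]
has the required properties. Its value and gradient at $A$ are prescribed,
and $\lambda$ is determined by $P'$, so it is unique.
\end{proof}

Next we show that $M_I$ supports $U$ to second order in \emph{every}
direction, including at the endpoints of $I$. The function $U$ need not be
twice differentiable there, so we use blow-ups. Let $X\in I$ and
$V=U-M_I$. The functions
\[
V_r(H)=r^{-2}V(X+rH),\qquad r>0,
\]
vanish at $0$ together with their gradients, and these gradients have a
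common Lipschitz constant $L$. So every sequence $r\to0$ has a subsequence
along which $V_r$ converges in $C^1_{\mathrm{loc}}$. We call the limit a
\emph{blow-up} of $U-M_I$ at $X$.

\begin{lemma}\label{lem:blow}
Every blow-up of $U-M_I$ at a point $X\in I$ is non-negative. Consequently
$U(X+H)\ge M_I(X+H)-o(|H|^2)$.
\end{lemma}

\begin{proof}
Choose a direction $\ell$ of $I$ such that $X+t\ell\in I$ for small $t\ge0$.
A blow-up $V_0$ is $\Lambda$-convex, and both $V_0$ and $DV_0$ vanish on the
half-line $\{t\ell:t\ge0\}$. Therefore
\begin{equation}\label{eq:tube}
|V_0(H+t\ell)|\le\tfrac L2|H|^2,\qquad |DV_0(H+t\ell)|\le L|H|
\qquad(t\ge0).
\end{equation}
For fixed $H$, the function $t\mapsto V_0(H+t\ell)$ is convex and bounded on
$[0,\infty)$, so it is non-increasing. Put
\[
V_\infty(H)=\lim_{t\to\infty}V_0(H+t\ell)\le V_0(H).
\]
The function $V_\infty$ is $\Lambda$-convex and invariant under translations
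along $\ell$. By \eqref{eq:tube} it is continuous and
$|V_\infty(H)|\le\frac L2|H|^2$.

Suppose that $Dq(\ell)\cdot h\ne0$. Since
$q(h+s\ell)=q(h)+s\,Dq(\ell)\cdot h$, there is an $s$ with
$h+s\ell\in\Lambda$. By the invariance, $V_\infty$ is convex in the
direction $h$. Such directions are dense, so $V_\infty$ is convex. It
follows that
\[
V_\infty(H)\ge\varepsilon^{-1}V_\infty(\varepsilon H)
\ge-\tfrac L2\varepsilon|H|^2\qquad(0<\varepsilon<1),
\]
and hence $V_0\ge V_\infty\ge0$. The last assertion follows by compactness
of the family $(V_r)$.
\end{proof}

This passage from $\Lambda$-convexity to convexity after a blow-up is in the
spirit of the automatic convexity theorem of Kirchheim and Kristensen
\cite{KK}, although we do not use that theorem. The next proposition is the
key step.

\begin{proposition}\label{prop:meet}
If two flat segments $I$ and $J$ have a point in common, then $M_I=M_J$.
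\end{proposition}

\begin{proof}
Let $X\in I\cap J$. The two null Lagrangians have the same value and
gradient at $X$, so $M_J-M_I=\eta\,q(\cdot-X)$ for some $\eta\in\R$. Let
$V^I$ and $V^J$ be blow-ups of $U-M_I$ and $U-M_J$ at $X$ along the same
sequence. Then
\[
V^I=V^J+\eta q .
\]
Let $\ell\ne0$ point from $X$ into $J$. We have $V^J(\ell)=0$,
$DV^J(\ell)=0$ and $q(\ell)=0$. Thus $V^I(\ell)=0$. By
Lemma~\ref{lem:blow}, the $C^1$ function $V^I$ has a minimum at $\ell$, so
\[
0=DV^I(\ell)=\eta\,Dq(\ell).
\]
Since $Dq(\ell)\neq0$, we conclude that $\eta=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{General integrands}

\begin{proof}[Proof of Theorem~\ref{thm:cal}]
Let $U=W^\rc$. By Lemma~\ref{lem:reg}, $DU$ is Lipschitz, so $U$ has at most
quadratic growth. By hypothesis and Lemma~\ref{lem:jensen},
\[
U(F)=\E\,W(X_\infty)\ge\E\,U(X_\infty)\ge U(F).
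\]
Hence $W=U$ at every leaf, and $I_v$ is a flat segment whenever the jump at
$v$ is non-zero.

Consider such a node $v$. If it has an ancestor with non-zero jump, and $u$
is the nearest one, then $X_v$ is an endpoint of $I_u$ and also lies in
$I_v$. If it has none, then $F=X_v\in I_v$. So each of these segments is
joined to $F$ by a finite chain of flat segments in which consecutive
members meet. By Proposition~\ref{prop:meet} they all have the same null
Lagrangian $M$.

The matrix $F$ and the matrices at the leaves lie on these segments. So
$M=U$ at these points, and \eqref{eq:cal} follows from $W\ge U$ and
Lemma~\ref{lem:blow}. Finally, a semiconcave function touched from below by
a $C^1$ function is differentiable at the contact point. Thus
$DW=DU=DM=\lambda\cof X+B$ at each leaf $X$.
\end{proof}

\subsection{Quadratic phases}
For a quadratic well, the local inequality \eqref{eq:cal} is automatically
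global.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\gamma$ from Proposition~\ref{prop:mult} and let $U=W_\gamma^\rc$.
For the given laminate,
\[
U(F)=\sum_up_u\big(W_{i(u)}(X_u)+\gamma_{i(u)}\big)
\ge\E\,W_\gamma(X_\infty)\ge\E\,U(X_\infty)\ge U(F).
\]
So the laminate attains $W_\gamma^\rc(F)$, and
$W_{i(u)}+\gamma_{i(u)}=W_\gamma=U$ at every leaf $X_u$. We claim that there
is a null Lagrangian $M=\lambda q+B\cdot X+c$ with
\begin{equation}\label{eq:global}
M(F)=U(F),\qquad W_i+\gamma_i\ge M\quad\text{everywhere, for all }i.
\end{equation}

Suppose first that some jump is non-zero, and take $M$ from
Theorem~\ref{thm:cal}. Fix $i$. As $\theta_i>0$, some leaf $u$ has label
$i$. The quadratic polynomial $H\mapsto(W_i+\gamma_i-M)(X_u+H)$ vanishes at
$H=0$ and is at least $-o(|H|^2)$. Its linear part is therefore zero and its
quadratic part is non-negative, which proves \eqref{eq:global}.

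If all the jumps are zero, then each $W_i+\gamma_i$ touches the $C^1$
function $U$ from above at $F$. Since $W_i$ is convex, \eqref{eq:global}
holds with $M$ the tangent affine function of $U$ at $F$.

By \eqref{eq:global}, the quadratic polynomial $W_i-\lambda q$ lies above an
affine function, so it is convex. Thus $\lambda$ is admissible in
\eqref{eq:tr}. Whenever $\sum_i\theta_iF_i=F$, we have
\[
\lambda q(F)+\sum_i\theta_i(W_i-\lambda q)(F_i)
\ge\lambda q(F)+B\cdot F+c-\gamma\cdot\theta
=U(F)-\gamma\cdot\theta=\Elam(\theta).
\]
Hence $\Etr(\theta)\ge\Elam(\theta)$, and \eqref{eq:chain} completes the
proof.
\end{proof}

\subsection{Laminates of bounded rank}

\begin{proof}[Proof of Corollary~\ref{cor:rank}]
The first assertion is a restatement of Theorem~\ref{thm:main}. For the
second, it suffices to show that the infimum over laminates of rank at most
$k$ is attained.

Take a minimising sequence. After adding splittings with zero jump and
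passing to a subsequence, we may assume that all the trees are the full
binary tree of depth $k$ with the same labels, and that all the weights
converge. There is a constant $C'$ with $|\ell|^2\le C'\Pi(\ell)$ on
$\Lambda$. Orthogonality of martingale increments gives
\[
\E|X_k-F|^2=\sum_{j=1}^k\E|X_j-X_{j-1}|^2
\le C'\sum_{j=1}^k\E\,\Pi(X_j-X_{j-1})
=C'\big(\E\,\Pi(X_k)-\Pi(F)\big).
\]
The right-hand side is bounded along the sequence, because $W_i\ge\Pi-C$.
Therefore $p_v|X_v|^2$ is bounded at every node.

If $p_v\to0$, then $p_vX_v\to0$. At the other nodes we may assume that $X_v$
converges. Delete the nodes of limiting weight zero, and identify each node
that is left with one child with that child. What remains is a laminate of
rank at most $k$ with mean $F$ and fractions $\theta$. Since the $W_i$ are
continuous and bounded below, its energy does not exceed the infimum.
\end{proof}

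\section{Isotropic phases and the Hashin--Shtrikman bound}

Identify $X$ with the pair $(z,w)\in\mathbb C^2$ such that
$X\zeta=z\zeta+w\bar\zeta$. Then $\det X=|z|^2-|w|^2$ and $I=(1,0)$. In both
cases of Theorem~\ref{thm:iso},
\[
W_i=a_i(\operatorname{Re}z)^2+b_i(\operatorname{Im}z)^2+c_i|w|^2 .
\]
For conductors $a_i=b_i=c_i=2k_i$. For elastic phases $a_i=4\kappa_i$,
$b_i=0$ and $c_i=4\mu_i$. Condition \eqref{eq:iso} is unchanged when the
$\alpha_i$ are multiplied by a common factor, so we take
$\alpha_i=1/(a_i+c_1)$ in this section.

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
The value $\lambda=-c_1$ is the smallest admissible one in \eqref{eq:tr}.
For this value the infimum is attained at $F_i=(\alpha_i/\bar\alpha,0)$ and
gives $1/\bar\alpha-c_1$. For any admissible $\lambda$, the same matrices
$F_i$ give
\[
\lambda+\bar\alpha^{-2}\sum_i\theta_i(a_i-\lambda)\alpha_i^2 ,
\]
which is non-increasing in $\lambda$ since
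$\sum_i\theta_i\alpha_i^2\ge\bar\alpha^2$. Hence
$\Etr(\theta)=1/\bar\alpha-c_1$. This is the Hashin--Shtrikman bound, and
the first assertion follows from Theorem~\ref{thm:main}.

Suppose that a laminate attains this value. Since $\E\det X_\infty=1$, its
energy is
\[
\E\big[\alpha_i^{-1}(\operatorname{Re}z)^2+(b_i+c_1)(\operatorname{Im}z)^2
+(c_i-c_1)|w|^2\big]-c_1,
\]
where $i$, $z$ and $w$ are evaluated at the leaves. The case of equality in
the Cauchy--Schwarz inequality shows that $z=\alpha_i/\bar\alpha$ on phase
$i$. Moreover $w=0$ outside phase $1$. Put
\[
D=z-\alpha_1/\bar\alpha,\qquad
\delta=\max_i|\alpha_i-\alpha_1|/\bar\alpha .
\]
Then $D$ is real and $|D|\le\delta$ at every node, and $D=0$ on phase $1$.
The increments of $D$ and $w$ have equal modulus.

Let $v$ be a node below which phase $1$ has relative weight $m<1$, and let
$\E_v$ denote the average over the leaves at or below $v$. Since
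$D^2-|w|^2$ is a null Lagrangian,
\[
\E_v|w|^2=|w_v|^2+\E_vD^2-D_v^2\le|w_v|^2+(1-m)\delta^2 .
\]
Since $w$ vanishes outside phase $1$, we also have
$|w_v|^2\le m\,\E_v|w|^2$. Together these give
$(1-m)|w_v|^2\le m(1-m)\delta^2$, so $|w_v|\le\delta$.

We may assume that $N\ge2$. Every leaf of phase $1$ then has a last ancestor
$v$ with $m<1$. In the next step $D$ changes from $D_v$ to $0$, so $w$
changes by at most $\delta$. After that step $D$ stays equal to $0$, so $w$
is constant. Hence $|w|\le2\delta$ on phase $1$. Using
$\E\det X_\infty=1$ once more, we obtain
\[
\bar\alpha^{-2}\sum_i\theta_i(\alpha_i-\bar\alpha)^2
=\E z^2-1=\E|w|^2\le4\theta_1\delta^2 ,
\]
which is incompatible with \eqref{eq:iso}.
\end{proof}

\begin{remark}
For conductors, the least energy at $F=I$ of a given geometry is the trace
of its effective tensor. Layer a laminate with its rotation by a quarter
turn, the normal being a principal axis. For a suitable proportion the
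result is isotropic, by continuity, and its trace is no larger, by the
arithmetic mean bound. Hence an isotropic laminate of least conductivity
also minimises the trace. Under \eqref{eq:iso}, every isotropic laminate of
finite rank is therefore improved by another one with the same fractions.
\end{remark}

\section{Other geometries and other differential constraints}
\label{sec:other}

\subsection{Polygonal assemblages}
A \emph{polygonal assemblage} consists of three things: a partition of
$\T^2$ into finitely many polygons $P$; a continuous map $u(x)=Fx+\varphi(x)$,
with $\varphi$ periodic, whose gradient is a constant $F_P$ on each $P$; and
a labelled hierarchical laminate with mean $F_P$ for each $P$. Its energy and
fractions are the averages of those of the laminates, with weights $|P|$.

\begin{theorem}
Let $\theta_i>0$ for all $i$. If a polygonal assemblage with fractions
$\theta$ has energy $\Eper(\theta)$, then $\Eper(\theta)=\Etr(\theta)$.
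\end{theorem}

\begin{proof}
Take $\gamma'$ from Proposition~\ref{prop:mult} and let
$U=W_{\gamma'}^\qc$. By Lemma~\ref{lem:jensen} and quasiconvexity,
\[
U(F)=\Eper(\theta)+\gamma'\cdot\theta\ge\sum_P|P|\,U(F_P)
=\int_{\T^2}U(\nabla u)\ge U(F).
\]
So equality holds throughout. In each laminate the non-trivial segments are
flat for $U$, and $W_i+\gamma_i'=U$ at each leaf with label $i$. Moreover
$u$ minimises $\int U(\nabla u)$ among maps with mean gradient $F$.

We next show that the jumps between polygons are flat as well. Near an
interior point of a common edge of $P$ and $P'$, taken as the origin, we
have $u(x)=u(0)+Ax+a|n\cdot x|$. Here $n$ is the unit normal and
$\{F_P,F_{P'}\}=\{A\pm a\otimes n\}$. Let $\tau$ be a unit tangent, and let
$\psi\ge0$ be a non-zero Lipschitz function supported in a small interval
around $0$. Near the origin, replace $|n\cdot x|$ by
$\max\{|n\cdot x|,\varepsilon\psi(\tau\cdot x)\}$. This changes
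$\int U(\nabla u)$ by
\[
2\varepsilon\Big(U(A)-\frac{U(F_P)+U(F_{P'})}2\Big)\int\psi
+O(\varepsilon^2).
\]
The change cannot be negative. As $U$ is convex on $[F_P,F_{P'}]$, it is
affine there.

Any two polygons are joined by a chain of polygons with common edges. So,
unless all the matrices involved equal $F$, Proposition~\ref{prop:meet}
gives one null Lagrangian $M$ for all these flat segments. Then
$U(F)=\int M(\nabla u)=M(F)$. In either case we obtain \eqref{eq:global},
with $\gamma'$ in place of $\gamma$, exactly as in the proof of
Theorem~\ref{thm:main}. It follows in the same way that
$\Etr(\theta)\ge U(F)-\gamma'\cdot\theta=\Eper(\theta)$.
\end{proof}

\subsection{Div--curl pairs in any dimension}
Let $n\ge2$, and consider pairs $X=(e,j)\in\R^n\times\R^n$ of a curl-free
and a divergence-free periodic field. The jumps allowed in a laminate form
the null cone of $q(e,j)=e\cdot j$, and the mean of $q$ is $q$ of the mean.
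Define $\Eper$, $\Elam$ and $\Etr$ as before, with these fields and with $q$
in place of the determinant. The inequalities \eqref{eq:chain} again hold.
The choice $W_i=e\cdot\sigma_ie+j\cdot\sigma_i^{-1}j$ gives the sum of an
energy and a complementary energy of a multiphase conductor in $\R^n$.

\begin{theorem}
Theorem~\ref{thm:main} and Corollary~\ref{cor:rank} hold for div--curl pairs
in every dimension $n\ge2$. In the definition of non-degeneracy, $\Pi$ is
required to be positive on $\Lambda\setminus\{0\}$.
\end{theorem}

\begin{proof}
The form $q$ is non-degenerate and vanishes on the standard basis of
$\R^{2n}$. Let $W^\rc$ denote the infimum over finite-rank laminates, which
is $\Lambda$-convex because two trees can be joined at a new root.
Lemma~\ref{lem:jensen}, the first part of Proposition~\ref{prop:mult}, and
Sections~\ref{sec:tool} and~\ref{sec:proof} then apply without change, with
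$Dq(X)$ in place of $\cof X$.
\end{proof}

\section{Concluding remarks}

\subsection{Morrey's problem}
We have not shown that $\Eper=\Elam$ in general, nor computed these numbers
when the translation bound is not sharp. Theorem~\ref{thm:main} shows that
they can differ only if $\Elam$ is not attained. The multiplier $\lambda$
can change along a lamination only in a limit, for instance in a staircase
whose steps tend to zero. Any planar counterexample to Morrey's problem
built from finitely many quadratic phases has to improve on limits of this
kind.

\subsection{Larger matrices}
The proof uses twice that $\Lambda$ is a quadric hypersurface: a flat
segment determines the whole null Lagrangian, and invariance along one
direction of $\Lambda$ turns $\Lambda$-convexity into convexity. For
$3\times2$ matrices, the setting of \v Sver\'ak's example \cite{Sv}, the
rank-one cone has codimension two and neither step is available. It would be
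interesting to know which part of Theorem~\ref{thm:cal} survives there.

\end{document}
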